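\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{MainResult}{Main Result}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{mechanism}{Mechanism}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bg}{\bm{g}}
\newcommand{\br}{\bm{r}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bR}{\bm{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
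\newcommand{\rU}{\mathrm{U}}
\newcommand{\fit}{\widehat{\mathrm{R}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ex}{\mathbf{E}}
\DeclareMathOperator{\obj}{obj}
\DeclareMathOperator*{\argmin}{argmin}

\title{A Short Proof of Truthfulness for the Isotonic Mechanism\\
with Overlapping Ownership}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Isotonic Mechanism calibrates noisy peer review scores by asking authors to
rank their own papers. Guo, Su, Wu, and Xu showed that when several owners share
a set of items, honest ranking is a payoff-dominant Nash equilibrium, and that
partitioning the items extends truthfulness to arbitrary ownership. Their proof
chains several majorization inequalities and relies on Su's analysis of the
single-owner case.

We prove the same theorem, under the same assumptions, in about half a page and
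from the definition of isotonic regression. The proof prices each position in
the ranking at the owner's marginal utility under a misreport. At these prices,
optimality of the least-squares fit reduces the comparison between lying and
truth-telling to the rearrangement inequality. It uses no majorization theory
and no formula or algorithm for the fit. As a supplement, we give short proofs
of the two accompanying theorems on the choice of partition.
\end{abstract}

\section{Introduction}

Reviews at large machine learning conferences are noisy. When NeurIPS 2014 sent
a sample of its submissions to two independent committees, about half of the
papers accepted by one were turned down by the other~\cite{cortes}. Many
remedies have been proposed (see the survey~\cite{shah}), and one of them is to
consult the authors. The Isotonic Mechanism of Su~\cite{su21,su22} asks an
author to rank her papers, and then replaces their review scores by the nearest
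vector that respects the ranking. If her utility is convex and the review noise
is exchangeable, she can do no better than to report the true ranking. The idea
has since been carried to exponential-family scores by Yan, Su, and
Fan~\cite{yan} and to best paper awards by Wen et al.~\cite{wen}.

Most papers have several authors, so the ranking problem is really a game. Guo,
Su, Wu, and Xu~\cite{guo} handle it by splitting the papers into blocks and
averaging, in each block, the fits obtained from the authors who own the whole
block. Their main theorem says that honesty is a payoff-dominant equilibrium
among these authors.

The proof of that theorem has several layers. At the bottom is Su's lemma that
isotonic projection preserves the ordering of vectors by partial sums, which is
obtained in~\cite{su21} by passing from one vector to the other through a
sequence of two-coordinate transfers. The Hardy--Littlewood--P\'olya inequality
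turns this lemma into the single-owner theorem. The recent truthfulness proof
in~\cite{wen} rests on the same lemma. On top of these results, \cite{guo}
averages over all $n!$ permutations of the noise and makes three majorization
comparisons, one of them in dimension $n!$. Since the mechanism itself is just
least squares, it is natural to ask:
\begin{quote}
\emph{Can truthfulness be read off directly from the optimality of the
least-squares fit?}
\end{quote}

We show that it can. List the true scores $\bR$ in descending order, let $\bz$
be the noise, and let $\pi\circ\bR$ be the true scores in a misreported order.
As in~\cite{su21}, the task is to compare the fit $\ba$ of $\pi\circ\bR+\bz$
with the fit $\bb$ of $\bR+\bz$. Let $\bg$ be the vector of marginal utilities
at $\ba$. Then
\[
\ip{\bg}{\ba}\;\le\;\ip{\bg}{\pi\circ\bR+\bz}\;\le\;\ip{\bg}{\bR+\bz}
\;\le\;\ip{\bg}{\bb}.
\]
The outer inequalities say that $\ba$ is not improved by a small step along
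$-\bg$, nor $\bb$ by a small step along $\bg$. The middle one is the
rearrangement inequality. A convex function lies above its tangents, so $\bb$
is worth at least as much as $\ba$. One application of Jensen's inequality then
covers any number of owners.

\begin{MainResult}
The truthfulness and payoff-dominance theorem of~\cite{guo} follows, in full,
from the chain of inequalities above and Jensen's inequality.
\end{MainResult}

Section~\ref{sec:complete} states this result formally and identifies which
ingredients come from earlier work. The complete proof is in
Appendix~\ref{app:main}. Section~\ref{sec:partition} derives truthfulness for
arbitrary ownership. It also revisits the other two theorems of~\cite{guo},
which the main proof does not need. We replace the iterative merging behind
their reduction to global partitions by an explicit partition, and we deduce
their greedy guarantee from a charging argument of Cardinal and
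Dumeunier~\cite{cardinal}.

\section{Problem Formulation}\label{sec:model}

We work in the model of~\cite{guo}. Owner $j\in[m]$ holds a set
$\cI^j\subseteq[n]$ of items, and every item has an owner. The items have
\emph{ground-truth scores} $\bR\in\RR^n$, and the reviewers produce \emph{raw
scores} $\by=\bR+\bz$ with random noise $\bz$. For a permutation $\pi$, write
$\pi\circ\bx=(x_{\pi(1)},\dots,x_{\pi(n)})$. The \emph{true ranking} $\pi^\star$
puts $\pi^\star\circ\bR$ in descending order. If $\bR$ has ties, one such
ranking is fixed for all owners, as in the proof in~\cite{guo}.

Owners submit rankings before $\by$ is drawn. A mechanism maps the rankings and
$\by$ to \emph{adjusted scores} $\widehat{\bR}$, from which owner $j$ receives
utility $\rU^j(\widehat{\bR})$. A profile of possibly randomized reports is a
\emph{Bayes-Nash equilibrium} if no owner can raise her expected utility by
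changing only her own report. An equilibrium is \emph{payoff-dominant} if no
owner does better in any other equilibrium. A mechanism is \emph{truthful} if
reporting according to $\pi^\star$ is an equilibrium. As usual, expected
utilities of items are taken to be finite (but see
footnote~\ref{fn:finite}). The three assumptions are those of~\cite{guo}.

\begin{assumption}[Informed Owners]\label{as:informed}
Every owner knows how $\pi^\star$ orders her items.
\end{assumption}

\begin{assumption}[Exchangeable Noise]\label{as:noise}
For every permutation $\pi$, the vectors $\pi\circ\bz$ and $\bz$ have the same
law.
\end{assumption}

\begin{assumption}[Convex Utility]\label{as:convex}
Each owner $j$ has a non-decreasing convex function $U^j:\RR\to\RR$ such that
$\rU^j(\br)=\sum_{i\in\cI^j}U^j(r_i)$.
\end{assumption}

\section{A Direct Argument for Completely Overlapping Ownership}
\label{sec:complete}

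Ownership is \emph{completely overlapping} if $\cI^j=[n]$ for all $j$. The
isotonic fit of $\by$ under a ranking $\pi$ is
\[
\fit(\pi;\by)=\argmin_{\br\in\RR^n}
\bigl\{\|\by-\br\|^2:\ r_{\pi(1)}\ge\dots\ge r_{\pi(n)}\bigr\},
\]
where the norm is Euclidean. Each owner has a \emph{credential}
$\alpha^j\in[0,1]$, and the credentials are not all zero.

\begin{mechanism}[Complete Overlap~\cite{guo}]\label{mech:complete}
Collect a ranking $\pi^j$ from each owner $j$, and output
$\widehat{\bR}(\pi^1,\dots,\pi^m)
=\sum_j\alpha^j\,\fit(\pi^j;\by)\big/\sum_j\alpha^j$.
\end{mechanism}

The following is Theorem~1 of~\cite{guo}, preceded by the one inequality from
which we obtain both of its parts.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:informed}--\ref{as:convex} hold and ownership
is completely overlapping. In Mechanism~\ref{mech:complete}, for every owner
$\ell$ and all reports $\pi^1,\dots,\pi^m$,
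\begin{equation}\label{eq:max}
\Ex\rU^\ell\bigl(\widehat{\bR}(\pi^1,\dots,\pi^m)\bigr)\le
\Ex\rU^\ell\bigl(\widehat{\bR}(\pi^\star,\dots,\pi^\star)\bigr).
\end{equation}
Consequently:
\begin{enumerate}
\item the profile $(\pi^\star,\dots,\pi^\star)$ is a Bayes-Nash equilibrium;
\item it is payoff-dominant among all pure and mixed equilibria.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. It turns on two properties of the
marginal utilities $\bg$ at a descending vector $\ba$. First, $\bg$ is
descending, so it can be added to any descending vector without breaking the
order. Second, $\bg$ is tied wherever $\ba$ is tied, so a small multiple of it
can also be subtracted from $\ba$. We never need to know which items either fit
pools together, or how the pools change with the report.

\begin{remark}[Relation to Earlier Arguments]\label{rm:credit}
The use of exchangeability to give both reports the same noise is due to
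Su~\cite{su21}, and the conclusion of our Lemma~\ref{lm:key} is a step in his
proof. The Jensen step comes from the payoff-dominance argument of~\cite{guo},
where it is applied to Su's theorem. A remark there notes that the resulting
bound holds for all profiles. That bound already contains the equilibrium
claim, so the separate majorization proof of that claim can be dropped. What
then remains is the single-owner inequality, and our main contribution is its
direct proof.

The tools in that proof are classical. The optimality conditions of isotonic
regression are in~\cite{brunk,bbbb}, and Barlow and Brunk~\cite{barlow} pair
them with derivatives of convex functions. The tangent-line step is familiar
from the usual proof of the Hardy--Littlewood--P\'olya inequality. Comparisons
of isotonic fits whose inputs are ordered by partial sums go back to Robertson
and Wright~\cite{robertson}. Su's lemma can also be deduced from the description
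of the fit as the slope of a least concave majorant~\cite{bbbb}. That route must
first establish the description and then still apply
Hardy--Littlewood--P\'olya. Testing both fits against the one vector $\bg$
removes the need for either theorem.
\end{remark}

\section{Arbitrary Ownership via Partitioning}\label{sec:partition}

For general ownership sets, fix a partition $\fS=\{\cS_1,\dots,\cS_K\}$ of the
items, and let $\cT_k=\{j:\cS_k\subseteq\cI^j\}$ be the set of complete owners
of block $\cS_k$.

\begin{mechanism}[Global Partition~\cite{guo}]\label{mech:global}
Run Mechanism~\ref{mech:complete} separately on each block $\cS_k$ with the
owners $\cT_k$. A block with no complete owner of positive credential keeps its
raw scores.
\end{mechanism}

The output on $\cS_k$ depends only on the raw scores in $\cS_k$ and on the
rankings of $\cS_k$ submitted by $\cT_k$. The noise on $\cS_k$ is exchangeable,
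so Theorem~\ref{thm:main} applies to each block. Utilities add over blocks, and
an owner cannot affect a block that she does not completely own. This proves
the following, which includes Corollary~1 of~\cite{guo}.

\begin{corollary}\label{cor:partition}
Under Assumptions~\ref{as:informed}--\ref{as:convex},
Mechanism~\ref{mech:global} is truthful for every partition and all
credentials. Moreover, truth-telling maximizes, over all profiles, the expected
utility that each owner in $\cT_k$ derives from $\cS_k$.
\end{corollary}

\begin{example}[Payoff Dominance Holds Only Blockwise]
The second claim cannot be extended to partial owners of a block. Take the
single block $\{1,2\}$ with $\bR=(2,0)$, $\bz=\bm{0}$, $\cI^1=\{1,2\}$,
$\cI^2=\{2\}$, and $U^1(x)=U^2(x)=x$. The two reports of owner~1 yield $(2,0)$
and $(1,1)$, so both are equilibria. Owner~2 prefers the untruthful one.
\end{example}

\subsection{An Explicit Global Partition}

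A larger class of mechanisms gives each owner $j$ her own partition $\fS^j$ of
$\cI^j$ and item weights $\beta_i^j\ge0$, both depending only on the ownership
sets. Here $\beta_i^j=0$ for $i\notin\cI^j$. For the output to be defined, each
set $J_i=\{j:\beta_i^j>0\}$ must be nonempty.

\begin{mechanism}[Personalized Partitions~\cite{guo}]\label{mech:personal}
For each owner $j$, compute the isotonic fit on every block of $\fS^j$ under her
ranking, obtaining scores $\widehat R_i^j$ for $i\in\cI^j$. Output
$\widehat R_i=\sum_{j\in J_i}\omega_i^j\widehat R_i^j$, where
$\omega_i^j=\alpha^j\beta_i^j/\sum_\ell\alpha^\ell\beta_i^\ell$.
\end{mechanism}

This mechanism \emph{elicits the order} of two items if they share a block of
some $\fS^j$ on which the weights of $j$ are not all zero. (Blocks of zero
weight never affect the output and are also discarded in~\cite{guo}.)
Mechanism~\ref{mech:global} elicits their order if they share a block that has a
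complete owner. The next result is Theorem~2 of~\cite{guo}, with the partition
made explicit. Its proof is in Appendix~\ref{app:reduction}.

\begin{theorem}[Reduction to a Global Partition]\label{thm:reduction}
Let $\cM$ be an instance of Mechanism~\ref{mech:personal} that is truthful for
all positive credentials and all scores, noise laws, and utilities satisfying
Assumptions~\ref{as:informed}--\ref{as:convex}. Put items $i,i'$ in the same
block exactly when $J_i=J_{i'}$. With this partition,
Mechanism~\ref{mech:global} truthfully elicits every order that $\cM$ elicits.
\end{theorem}

\subsection{The Greedy Guarantee via Charging}

A partition is \emph{$1$-strong} if every block has a complete owner. Its
quality is measured by $\obj(\fS)=\sum_k w(|\cS_k|)$, where
$w:\RR_{\ge0}\to\RR_{\ge0}$ is convex and non-decreasing with $w(0)=0$. We
exclude the trivial case $w\equiv0$. The \emph{greedy algorithm} repeatedly
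picks an owner with the most unassigned items and makes those items a block. The
following is Theorem~3 of~\cite{guo}.

\begin{theorem}[Greedy Approximation]\label{thm:greedy}
Let $N=\sum_j|\cI^j|$. The greedy algorithm finds a $1$-strong partition $\fS$
in time $O(N\log m)$. For every $w$ as above and every $1$-strong partition
$\fS^*$,
\[
\obj(\fS)\ge c(w)\obj(\fS^*),\qquad
c(w)=\inf\Bigl\{\frac{w(x)}{x\,w'_-(x)}:\ x\ge2,\ w'_-(x)>0\Bigr\},
\]
where $w'_-$ is the left derivative.
\end{theorem}

The proof, in Appendix~\ref{app:greedy}, uses the charging argument that
Cardinal and Dumeunier~\cite{cardinal} gave for power objectives and concave
costs. We add only the telescoping step that yields $c(w)$.

\section{Conclusion and Additional Discussion}

Truthfulness of the Isotonic Mechanism, for one owner or for many, comes down to
a linear comparison of two fits at the owner's marginal utilities. We close with
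two comments on the scope of the argument.

\medskip
\noindent\textbf{Role of the Assumptions.}
Assumption~\ref{as:informed} serves only to make the true ranking available as a
report. Exchangeability is used once, and for Mechanism~\ref{mech:global} it is
needed only within blocks. The utilities need not be monotone or differentiable.
Since \eqref{eq:max} holds for each $\bR$ ordered by $\pi^\star$, it also holds
on average under any belief about such $\bR$, provided the noise is exchangeable
given $\bR$.

\medskip
\noindent\textbf{Non-separable Utilities.}
Although the proof avoids majorization, it recovers it. Lemma~\ref{lm:key} holds
for every convex $U$, and by the Hardy--Littlewood--P\'olya
characterization~\cite{hlp} this is equivalent to saying that the fit of
$\bR+\bz$ majorizes the fit of $\pi\circ\bR+\bz$. That is the comparison used
in~\cite{su21,wen} for a single owner with a Schur-convex utility.

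\newpage
\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $\cC=\{\br\in\RR^n:r_1\ge\dots\ge r_n\}$, and let $\bx^+$ be the point of
$\cC$ nearest to $\bx$. If $\bx^++\varepsilon\bd\in\cC$ for all small
$\varepsilon>0$, then $\|\bx^++\varepsilon\bd-\bx\|^2$ has non-negative
derivative at $\varepsilon=0$, that is,
\begin{equation}\label{eq:opt}
\ip{\bd}{\bx}\le\ip{\bd}{\bx^+}.
\end{equation}

\begin{lemma}\label{lm:key}
Let $U:\RR\to\RR$ be convex and $\rU(\br)=\sum_iU(r_i)$. For all $\bR\in\cC$,
$\bz\in\RR^n$, and permutations $\pi$,
\[
\rU\bigl((\pi\circ\bR+\bz)^+\bigr)\le\rU\bigl((\bR+\bz)^+\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:key}]
Put $\ba=(\pi\circ\bR+\bz)^+$ and $\bb=(\bR+\bz)^+$, and let $g_i$ be the right
derivative of $U$ at $a_i$. Since $U$ is convex and $\ba\in\cC$, we have
$\bg\in\cC$, and so $\bb+\varepsilon\bg\in\cC$ for all $\varepsilon>0$. Also
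$\ba-\varepsilon\bg\in\cC$ for small $\varepsilon>0$, because $a_i=a_{i+1}$
forces $g_i=g_{i+1}$, while $a_i>a_{i+1}$ survives a small perturbation. Hence
\[
\ip{\bg}{\ba}\le\ip{\bg}{\pi\circ\bR+\bz}\le\ip{\bg}{\bR+\bz}\le\ip{\bg}{\bb}.
\]
The first and last inequalities are \eqref{eq:opt} with $\bd=-\bg$ and
$\bd=\bg$. The middle one is the rearrangement inequality: sort $\pi\circ\bR$
into $\bR$ by swapping adjacent entries $x_i<x_{i+1}$, and note that each swap
adds $(g_i-g_{i+1})(x_{i+1}-x_i)\ge0$ to the inner product with $\bg$. Finally,
convexity gives $\rU(\bb)-\rU(\ba)\ge\ip{\bg}{\bb-\ba}\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Label the items so that $\pi^\star$ is the identity, scale the credentials to
sum to one, and write $\rU=\rU^\ell$. Listing coordinates in the order $\pi$
gives $\pi\circ\fit(\pi;\by)=(\pi\circ\by)^+$, and $\rU$ does not depend on the
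order of the coordinates. Therefore\footnote{\label{fn:finite}Infinite
expectations cause no difficulty here. If the truthful expected utility is
$+\infty$, there is nothing to prove. Otherwise the same three steps, read from
the bottom up, show that every integrand has an integrable positive part, and
the display holds in $[-\infty,\infty)$ once terms with $\alpha^j=0$ are
omitted.}
\begin{align*}
\Ex\rU\Bigl(\sum_j\alpha^j\,\fit(\pi^j;\by)\Bigr)
&\le\sum_j\alpha^j\Ex\rU\bigl((\pi^j\circ\bR+\pi^j\circ\bz)^+\bigr)
&&\text{(convexity)}\\
&=\sum_j\alpha^j\Ex\rU\bigl((\pi^j\circ\bR+\bz)^+\bigr)
&&\text{(exchangeability)}\\
&\le\Ex\rU\bigl((\bR+\bz)^+\bigr)
&&\text{(Lemma~\ref{lm:key}).}
\end{align*}
The truthful output is $(\bR+\bz)^+$, so this is \eqref{eq:max}. Averaging
extends it to randomized reports. Applying it to a unilateral deviation gives
part~1, and applying it to any other equilibrium gives part~2.
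\end{proof}

\section{Proof of Theorem~\ref{thm:reduction}}\label{app:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Every owner in $J_i$ owns the whole block of $i$, and
Corollary~\ref{cor:partition} gives truthfulness. It therefore suffices to show
that $J_i=J_{i'}$ whenever distinct items $i,i'$ lie in a block $\cS\in\fS^j$ on
which the weights of $j$ are not all zero.

Fix positive credentials. Take $\bz=\bm{0}$, $R_i=2$, $R_{i'}=0$, all other
scores distinct and negative, and $U^j(x)=\max\{x,0\}$. Truthful reports produce
the output $\bR$ and give $j$ utility $2$. If $j$ interchanges $i$ and $i'$ in
her ranking, her fit becomes $1$ on both and is unchanged elsewhere. Indeed,
this is the nearest vector with $r_{i'}\ge r_i$, and it meets the remaining
constraints. Her utility becomes $2-\omega_i^j+\omega_{i'}^j$, so truthfulness
forces $\omega_{i'}^j\le\omega_i^j$. By symmetry, $\omega_i^j=\omega_{i'}^j$.

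This holds for every pair in $\cS$, so the weights of $j$ are positive
throughout $\cS$. Taking reciprocals gives
\[
\sum_\ell\alpha^\ell\,\frac{\beta_i^\ell}{\beta_i^j}
=\sum_\ell\alpha^\ell\,\frac{\beta_{i'}^\ell}{\beta_{i'}^j}
\qquad\text{for all }(\alpha^1,\dots,\alpha^m)\in(0,1]^m.
\]
The coefficients of each $\alpha^\ell$ must agree, and hence $J_i=J_{i'}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:greedy}}\label{app:greedy}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Write $c=c(w)$. Convexity and $w(0)=0$ imply that $w(x)/x$ is non-decreasing and
that $0\le c\le1$. For every integer $r\ge1$,
\begin{equation}\label{eq:telescope}
w(r)/r\ge c\,\bigl(w(r)-w(r-1)\bigr).
\end{equation}
For $r=1$ this follows from $c\le1$. For $r\ge2$ it follows from
$w(r)/r\ge c\,w'_-(r)$ and $w'_-(r)\ge w(r)-w(r-1)$.

Give each item the charge $w(s)/s$, where $s$ is the size of its greedy block.
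The charges sum to $\obj(\fS)$. List the items of a block $\cS\in\fS^*$ from the
last assigned to the first, breaking ties arbitrarily. Just before the $r$-th
item is assigned, a complete owner of $\cS$ has at least $r$ unassigned items.
So the greedy block chosen at that step has size at least $r$, and the item's
charge is at least $w(r)/r$. By \eqref{eq:telescope}, the charges in $\cS$ total
at least $c\,w(|\cS|)$. Summing over $\cS$ gives $\obj(\fS)\ge c\obj(\fS^*)$.

The partition $\fS$ is $1$-strong by construction. For the running time, keep
the owners who have unassigned items in a balanced search tree, keyed by the
number of such items. Each owner is selected at most once, and each of the $N$
owner-item pairs causes at most one key update, at cost $O(\log m)$.
\end{proof}

\end{document}
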